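\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\h}{\mathcal H}
\newcommand{\zz}{\mathbb Z}
\newcommand{\xo}{\mathring X_\infty}
\newcommand{\Pc}{\mathrm{Pic}_{\xo}}
\newcommand{\Pt}{\widetilde{\mathrm{Pic}}_{\xo}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\Br}{\widehat{\mathrm{Br}}}
\newcommand{\bBr}{\widehat{\mathbf{Br}}}
\newcommand{\hbt}{\mathbin{\widehat\boxtimes}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
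\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Pic}{Pic}

\title{Representability of the Picard functor\\ of a formal punctured ribbon.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition, over any field, for the Picard
sheaf of a formal punctured ribbon to be a formal group scheme. When the
components of the underlying curve are $\mathbb Q$-Cartier, we describe
geometrically all ribbons which satisfy it.
\end{abstract}

\section{Introduction.}

The problem considered here comes from integrable systems. Algebro-geometric
solutions of the KP hierarchy are linear flows on Jacobians of curves.
Parshin~\cite{Pa0} introduced a hierarchy in two variables, in which the field
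$k((u))((t))$ plays the role of $k((t))$. Kurke, Osipov and
Zheglov~\cite{KOZ1} showed that Schur pairs in this field correspond to sheaves
on \emph{formal punctured ribbons}. A ribbon $\xo=(C,\ca)$ is a curve with a
filtered sheaf of algebras. The model is the formal neighbourhood
$X_\infty=(C,\ca_0)$ of a curve on a surface, with poles along the curve
allowed. One wants to know when the line bundles on $\xo$ form a geometric
object which can replace the Jacobian.

This question was studied in~\cite{KOZ2} for an irreducible projective curve
over an algebraically closed field of characteristic zero. Two functors appear
there: the Picard functor $\Pc$, and a functor $\Pt$ of line bundles with an
order function. Suppose that the ``picture cohomology''
$$
\h^1=\Coker\bigl(H^0(C,\ca)\to H^0(C,\ca/\ca_0)\bigr)
$$
vanishes. Then, by \cite[theorem 6]{KOZ2}, the Zariski sheaf associated with
$\Pt$ is the product of the Picard scheme of $X_\infty$ and a formal Brauer
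group. By \cite[theorem 7]{KOZ2}, the sheaf associated with $\Pc$ is a formal
group scheme if, in addition, $C$ is a smooth curve on a smooth projective
surface and $(C\cdot C)\ne0$. We know of no stronger results in the literature.
The last remark of~\cite{KOZ2} asks what happens when $\h^1\neq0$, and suggests
passing to the fpqc topology.

We answer this question in all characteristics, for curves which may be
singular and reducible. Let $P^0$ be the identity component of the Picard
scheme of $X_\infty$, and let $K$ be the kernel of the map from $P^0$ to the
Picard sheaf of $\xo$. We show that $K=\Gamma\times\Delta$, where $\Gamma$ is a
formal group with tangent space $\h^1$, and $\Delta$ is a finitely generated
group. Our main result, theorem~\ref{main}, says that the sheaf associated with
$\Pc$ is a formal scheme
\begin{center}
\begin{tabular}{lcl}
in the Zariski topology & $\Longleftrightarrow$ & $K=0$,\\
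in the \'etale topology & $\Longleftrightarrow$ & $K$ is finite and \'etale,\\
in the fppf or fpqc topology & $\Longleftrightarrow$ & $K$ is finite.
\end{tabular}
\end{center}
The last two lines hold over any field. The first one needs a rationality
condition, which is automatic over a separably closed field. For $\Pt$ one
replaces $K$ by $\Gamma$. Thus in characteristic zero the condition $\h^1=0$
is necessary even for the fpqc topology. In characteristic $p$ the flat
topology does give new representable cases. The only local hypothesis is the
existence of a local parameter along a dense open subset of $C$. It is assumed
in~\cite{KOZ2} as well, and it cannot be omitted (example~\ref{degenerate}).

Sections~\ref{ribbons} and~\ref{order} contain the definitions and a
description of the units of $\ca$ after base change. In section~\ref{formal} we
construct $\Gamma$ and prove that the flat formal Brauer group of a ribbon is
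always a formal Lie group, possibly of infinite dimension. This is an analogue
of Raynaud's theorem~\cite{Ra} on the Artin--Mazur functors~\cite{AM} of a
proper scheme, see also~\cite{BO1,BO2}. In section~\ref{repr} we describe the
Picard sheaf with no condition on $\h^1$ (theorem~\ref{structure}) and prove
the criterion.

In section~\ref{geometry} we assume that the components of $C$ are
$\mathbb Q$-Cartier and find all ribbons with finite $K$
(theorem~\ref{classification}). They are the neighbourhoods of negative
curves, of fibres of fibrations, and of ample divisors on projective
Cohen--Macaulay surfaces with zero-dimensional Picard scheme. For a fibre,
$\Delta$ records the multiplicity and $\Gamma$ records wildness.

\section{Ribbons and their Picard functors.}\label{ribbons}

\subsection{Ribbons.}

Let $k$ be a field, and let $C$ be a projective, geometrically reduced and
geometrically connected curve over $k$. All algebras are commutative.

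\begin{defin}[\cite{KOZ1}]\label{defribbon}
A ribbon $\xo=(C,\ca)$ is a sheaf of $k$-algebras $\ca$ on $C$ with a
descending filtration $(\ca_i)_{i\in\zz}$ such that
\begin{enumerate}
\item $1\in\ca_0$, $\ca_i\ca_j\subset\ca_{i+j}$ and $\ca_0/\ca_1=\co_C$;
\item each $\ca_i/\ca_{i+1}$ is coherent, is generically free of rank one, and
has no nonzero sections with finite support;
\item $\ca=\varinjlim_j\ca_j$ and $\ca_j=\varprojlim_i\ca_j/\ca_i$.
\end{enumerate}
\end{defin}

\emph{Except in example~\ref{degenerate}, we assume that there are a dense open
set $C^\circ\subset C$ and a section $t\in\ca_1(C^\circ)$ with an inverse in
$\ca_{-1}(C^\circ)$.} For irreducible $C$ this is the standing assumption of
\cite[\S5.1]{KOZ2}. We take $C^\circ$ smooth and affine. Then $\co(C^\circ)$
lifts to $\ca_0(C^\circ)$, so $\ca|_{C^\circ}\simeq\co_{C^\circ}((t))$.

We call the ribbon \emph{split} if $C^\circ$ can be chosen so that each of its
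components has a $k$-point, and the residue fields of the points of
$C\setminus C^\circ$ are purely inseparable over $k$. Every ribbon splits over
a finite Galois extension of $k$. \emph{Until section~\ref{criterion} the
ribbon is assumed to be split.} In particular, the irreducible components
$C_1,\dots,C_r$ of $C$ are geometrically integral. We put
$C_i^\circ=C_i\cap C^\circ$ and
$$
A=H^0(C,\ca),\qquad \h^1=\Coker(A\to H^0(C,\ca/\ca_0)),\qquad
\h^2=H^1(C,\ca/\ca_0).
$$

By \cite[prop.~1]{KOZ1}, $X_n=(C,\ca_0/\ca_{n+1})$ is a scheme on which the
sheaves $\ca_j/\ca_{j+n+1}$ are coherent. It is proper over $k$. For a
$k$-algebra $R$ let $\rho:C_R\to C$ and $\pi:C_R\to\Spec R$ be the
projections. For an $R$-module $M$ we have the sheaves
$$
\ca_j\hbt M=\varprojlim_i\,(\ca_j/\ca_i)\boxtimes_k M,\qquad
\ca\hbt M=\varinjlim_j\ca_j\hbt M
$$
on $C_R$. Their sections over an affine open set are exact functors of $M$.
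For $M=R$ we denote them by $\ca_{R,j}$ and $\ca_R$. Finally, we put
$$
\Im_R=\varinjlim_I\ \ca_{R,0}^*\cdot(1+\ca\hbt I)\subset\ca_R^*,\qquad
\cd_R=\Im_R/\ca_{R,0}^*,
$$
where $I$ runs over the nilpotent ideals of $R$. For irreducible $C$ and
Noetherian $R$, the sheaf $\Im_R$ is the kernel of the order map
\cite[prop.~5]{KOZ2}.

\subsection{Picard functors.}

Following~\cite{KOZ2}, we define by means of Zariski cohomology
$$
\Pic_{X_\infty}(R)=H^1(C_R,\ca_{R,0}^*),\quad
\Pt(R)=H^1(C_R,\Im_R),\quad \Pc(R)=H^1(C_R,\ca_R^*).
$$
Formal schemes are understood as in \cite[\S10]{EGA1}: they are locally formal
spectra of admissible rings, with no finiteness conditions. They are fpqc
sheaves.

\begin{defin}
Let $\tau$ be the Zariski, \'etale, fppf or fpqc topology. A functor $F$ on
$k$-algebras is \emph{$\tau$-representable} if its associated $\tau$-sheaf is a
formal scheme. That is, there are a formal $k$-scheme $Y$ and a morphism
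$F\to Y$ which is $\tau$-locally injective and $\tau$-locally surjective.
\end{defin}

One can make the same definition using only Noetherian $k$-algebras, as
in~\cite{KOZ2}. Our criterion will hold for both versions.

The next lemma is essentially known, see \cite[2.5]{Lip} and
\cite[prop.~6]{KOZ2}.

\begin{lemma}\label{picformal}
The Zariski sheaf associated with $\Pic_{X_\infty}$ is the group scheme
$P=\varprojlim\bPic_{X_n}$. The degrees on the $C_i$ give an exact sequence of
Zariski sheaves
$$
0\lto P^0\lto P\stackrel{\deg}{\lto}\zz^r\lto0 .
$$
The scheme $P^0=\varprojlim\bPic^0_{X_n}$ is integral and separated, and the
transition maps are affine.
\end{lemma}

\begin{proof}
The Picard scheme $\bPic_{X_n}$ of the proper curve $X_n$ is smooth, and
$\bPic^0_{X_n}$ is the kernel of $\deg$ \cite[8.2, 8.4, 9.2]{BLR}. The map
$\bPic_{X_{n+1}}\to\bPic_{X_n}$ is surjective, and its kernel is a quotient of
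the vector group $H^1(C,\ca_{n+1}/\ca_{n+2})$. So it is affine and faithfully
flat, which gives the assertions about $P^0$.

The algebra $H^0(X_n,\co)=k\oplus\mathfrak m_n$ is finite and local. Hence the
direct image of $\mathbb G_m$ under $X_n\to\Spec k$ is the product of
$\mathbb G_m$ and an iterated extension of groups $\mathbb G_a$. The second
factor has no higher cohomology on affine schemes. The Leray spectral sequence
and a $k$-point of $C$ therefore give
$\Pic(X_{n,R})=\Pic(\Spec R)\oplus\bPic_{X_n}(R)$. The groups
$H^0(X_{n,R},\co^*)=R^*\times(1+\mathfrak m_n\otimes R)$ satisfy the
Mittag-Leffler condition, so
$$
\Pic_{X_\infty}(R)=\varprojlim\Pic(X_{n,R})=\Pic(\Spec R)\oplus P(R).
$$
Finally, $P(k)\to\zz^r$ is onto, because each $C_i^\circ$ has a $k$-point and
line bundles lift from $X_n$ to $X_{n+1}$.
\end{proof}

\section{Order functions and units.}\label{order}

Let $L\supset k$ be a field, and let $a$ be a section of $\ca_L$ on an open set
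which meets $C_{i,L}$. We denote by $v_i(a)\in\zz\cup\{\infty\}$ the $t$-adic
order of $a$ along $C^\circ_{i,L}$. We have $v_i(ab)=v_i(a)+v_i(b)$. By
condition~2 of definition~\ref{defribbon}, $a$ is a section of $\ca_{L,j}$ if
and only if all $v_i(a)\ge j$.

For $Z=\sum z_iC_i$ with $z_i\in\zz$, let $\co(Z)\subset\ca$ be defined by the
inequalities $v_i\ge-z_i$. If $N>\max|z_i|$, then $\co(Z)/\ca_N$ is the kernel
of the map from $\ca_{-N}/\ca_N$ to the sum of the direct images of the sheaves
$(\ca_{-N}/\ca_{-z_i})|_{C_i^\circ}$. So it is coherent on $X_{2N}$, and it
commutes with extension of the ground field.

The orders embed the sheaf $\cm=\ca^*/\ca_0^*$ in $\bigoplus_i\zz_{C_i}$. We put
$$
\Lambda=H^0(C,\cm)\subset\zz^r,\qquad \Phi=H^1(C,\cm),
$$
and call the elements of $\Lambda$ \emph{Cartier divisors}. For $Z\in\Lambda$
the $\ca_0$-module $\co(Z)$ is invertible. Up to sign, $Z\mapsto\co(Z)$ is the
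boundary map $\Lambda\to P(k)$.

Over $C^\circ$ the following proposition is the usual description of
invertible Laurent series, cf.~\cite{CC}. For irreducible $C$ compare
\cite[prop.~5]{KOZ2}.

\begin{prop}\label{units}
For every $k$-algebra $R$ the natural map
$$
\cd_R\times\rho^{-1}\cm\lto\ca_R^*/\ca_{R,0}^*
$$
is an isomorphism.
\end{prop}

\begin{proof}
Sections of $\Im_R$ have all orders zero on the fibres of $\pi$. This gives
injectivity. To prove surjectivity, let $a$ be a unit of $\ca_R$ near a point
$y$, and put $x=\rho(y)$, $s=\pi(y)$.

Let $Z=\sum v_i(a|_{C_s})C_i$, the sum being over the components through $x$.
For large $N$, the image of the multiplication
$\co(-Z)/\ca_N\otimes\co(Z)/\ca_N\to\co_C$ is an ideal which commutes with
extension of the ground field. Over $k(s)$ it contains $aa^{-1}=1$ near $y$.
Hence there are $b\in\co(-Z)_x$ and $b'\in\co(Z)_x$ such that $bb'$ is a unit
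of the local ring $\ca_{0,x}$. Dividing $a$ by $b$, we may assume that $Z=0$.
We claim that then $a\in\Im_{R,y}$.

Choose an affine neighbourhood $U$ of $x$ which meets only the components
through $x$, and a principal open set $U'\subset U_R$ containing $y$ on which
$a$ is a unit. On $U'\cap C^\circ_{i,R}$ write $a=\sum a_jt^j$. The function
$z\mapsto\min\{j\mid a_j(z)\ne0\}$ and the analogous function for $a^{-1}$ are
upper semicontinuous, and their sum is zero. So they are locally constant, and
they vanish near the generic point of $C_{i,s}$. The projections
$C_{i,R}\to\Spec R$ are open and have irreducible fibres. After shrinking
$\Spec R$ around $s$, we may therefore assume that, for every
$s'\in\Spec R$, the set $U'_{s'}$ is dense in $U_{s'}$ and all orders of $a$ on
it are zero.

Put $F=H^0(U,\ca_{-N}/\ca_0)$ with $N$ large. The polar part of $a$ is an
element $m/g^e$ of the localization $(F\otimes R)_g$ which corresponds to
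$U'$. It vanishes on every fibre. The maps
$F\otimes k(s')\to(F\otimes k(s'))_g$ are injective, since $\ca_{-N}/\ca_0$ has
no sections with finite support. Hence the finitely many nonzero coordinates
of $m$ in a $k$-basis of $F$ are nilpotent. The same holds for $a^{-1}$. Thus,
for some nilpotent ideal $I$, the image of $a$ is a unit of $\ca_{R/I,0}(U')$.
This unit lifts to a unit $a_0$ of $\ca_{R,0}(U')$, and
$a/a_0\in1+\ca\hbt I$.
\end{proof}

\begin{lemma}\label{constant}
The groups $\Lambda$ and $\Phi$ are finitely generated. The Zariski sheaves
$\pi_*\rho^{-1}\cm$ and $R^1\pi_*\rho^{-1}\cm$ are the constant sheaves
$\Lambda$ and $\Phi$.
\end{lemma}

\begin{proof}
The cokernel of $\cm\to\bigoplus\zz_{C_i}$ has finitely generated stalks and is
supported at the points $x\in C\setminus C^\circ$. For such a point the map
$\rho^{-1}(x)\to\Spec R$ is a homeomorphism. So it suffices to show that
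$\pi_*\zz=\zz$ and $R^1\pi_*\zz=0$ on $C_{i,R}$
(cf.~\cite[theorem~3]{KOZ2}).

Since $C_{i,R}\to\Spec R$ is open with irreducible fibres, every locally
constant function on an open set $U\subset C_{i,R}$ comes from $\pi(U)$. This
proves the first equality. Take a finite open cover which trivializes a
$\zz$-torsor. Since $\pi$ is open and closed, after shrinking the base around a
given point and discarding some members of the cover we may assume that every
member meets every fibre. The same then holds for their intersections. So the
cocycle $c_{\alpha\beta}$ consists of functions on the base, and
$c_{\alpha\beta}=c_{\alpha1}-c_{\beta1}$ is a coboundary.
\end{proof}

\section{Formal groups of a ribbon.}\label{formal}

\subsection{Formal Lie groups.}

By a \emph{formal variety} we mean a functor $Y$ on $k$-algebras which is a
filtered union of finite local $k$-schemes with residue field $k$. It is the
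formal spectrum of an admissible local ring $\co(Y)$. Its tangent space is
$TY=Y(k[\epsilon])$, where $\epsilon^2=0$. If $\dim TY<\infty$, then $\co(Y)$
is a complete Noetherian local ring with its adic topology. We call $Y$
\emph{smooth} if $Y(B')\to Y(B)$ is onto for every surjection $B'\to B$ of
finite local $k$-algebras with residue field $k$. Any vector space $T$ defines
a smooth formal variety $\widehat T(R)=T\otimes\Nil(R)$.

A \emph{formal group} is a commutative group in the category of formal
varieties. It is a \emph{formal Lie group} if it is isomorphic to some
$\widehat T$ as a formal variety.

\begin{lemma}\label{inverse}
Let $f:Y\to Y'$ be a morphism of formal varieties.
\begin{enumerate}
\item If $Tf$ is injective, then $Y(R)\to Y'(R)$ is injective for all $R$.
\item If $Y$ is smooth and $Tf$ is onto, then $Y(R)\to Y'(R)$ is onto for
all $R$.
\item If $H$ is a smooth formal subgroup of a formal Lie group $G$, then
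$R\mapsto G(R)/H(R)$ is a formal Lie group with tangent space $TG/TH$. The map
$G\to G/H$ has a section as a map of formal varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism of finite local schemes with residue field $k$ which is injective on
tangent spaces is a closed immersion. This proves 1. In 2 we may assume that
$R$ is finite and local with residue field $k$, and use induction on its
length. Let $J\subset R$ be an ideal of length one and $y'\in Y'(R)$. By
induction and smoothness there is $y\in Y(R)$ with $f(y)\equiv y'$ modulo $J$.
The difference lies in $TY'\otimes J$, and we correct $y$ by a preimage in
$TY\otimes J$. For 3, choose a complement $T$ of $TH$ in $TG$. By 1 and 2, the
addition map $H\times\widehat T\to G$ is an isomorphism.
\end{proof}

Let $k$ have characteristic $p>0$. We use Cartier's theorem in the following
form, valid in any dimension \cite[ch.~IV]{Zi}. The $p$-typical curves
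$\gamma:\Spf k[[x]]\to G$ form a module $M(G)$ over the local Cartier ring,
whose elements are series $\sum V^m[c_{mn}]F^n$ with finitely many terms for
each $m$. Here $(V\gamma)(x)=\gamma(x^p)$, $FV=VF=p$ and $[c]V=V[c^p]$. The
functor $M$ is an equivalence from formal Lie groups to reduced modules, that
is, $V$-adically complete and separated modules on which $V$ is injective.
Moreover, $TG=M(G)/VM(G)$.

\begin{prop}\label{image}
Let $\phi:G\to G'$ be a homomorphism of formal Lie groups over a field of
characteristic $p$. Then the image of $\phi$ as an fppf sheaf is a smooth
formal subgroup of $G'$.
\end{prop}

\begin{proof}
First let $k$ be perfect. Put $M'=M(G')$ and
$$
M_1=\{\gamma\in M'\mid V^a\gamma\in\phi M(G)\text{ for some }a\ge0\}.
$$
This subgroup is stable under $F$ and $V$. It is stable under $[c]$ because
$V^a[c]=[c^{1/p^a}]V^a$. Also $M_1\cap VM'=VM_1$. Hence the $V$-adic closure
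$M_2$ of $M_1$ is a submodule with $M_2\cap VM'=VM_2$ and $M_2=M_1+VM_2$. In
particular, $M_2$ is reduced. It defines a formal Lie group $H$, and $\phi$
factors through a homomorphism $H\to G'$ which is injective on tangent spaces.
So $H\subset G'$.

Choose $\gamma_i\in M_1$ lifting a basis of $TH$, and write
$V^{a_i}\gamma_i=\phi(\delta_i)$. By lemma~\ref{inverse}, every element of
$H(R)$ is a finite sum $\sum\gamma_i(x_i)$ with $x_i\in\Nil(R)$. Over the
finite free $R$-algebra obtained by adjoining roots $y_i^{p^{a_i}}=x_i$, this
element equals $\phi(\sum\delta_i(y_i))$. Thus $H$ is the fppf image.

For arbitrary $k$, let $H\subset G'$ be the union of the scheme-theoretic
images of the finite subschemes of $G$. This formal variety commutes with
field extensions, and over $\bar k$ it is the group constructed above. So a
point of $H(R)$ lifts to $G$ over a finite free extension of
$R\otimes\bar k$. The extension and the lifting are defined over a finite
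extension of $k$. Hence $H$ is the fppf image. Finally, let $B'\to B$ be a
surjection of finite local algebras with kernel of length one. Over $\bar k$, a
given point of $H(B)$ lifts to a $B'$-point of some finite subscheme
$Y\subset H$. The liftings to $Y$ are the solutions of a system of linear
equations over $k$, so one of them is defined over $k$.
\end{proof}

\subsection{The group $\Gamma$ and the formal Brauer group.}

Let $U$ be either $C$ or an affine open subset of $C$. Put $B=\ca(U)$,
$B_j=\ca_j(U)$, $B_j\hot M=\varprojlim_i(B_j/B_i)\otimes M$ and
$B\hot M=\varinjlim_j B_j\hot M$. Then
\begin{equation}\label{sections}
H^0(U_R,\ca_j\hbt M)=B_j\hot M .
\end{equation}
Indeed, for affine $U$ we have $H^0(U,\ca_j/\ca_i)=B_j/B_i$ by
\cite[prop.~3]{KOZ1}. For $U=C$ the spaces $B_j/B_i$ are the stable images in
the projective system of finite-dimensional spaces $H^0(C,\ca_j/\ca_i)$. We
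define
$$
D_U(R)=\varinjlim_I\ (1+B\hot I)/(1+B_0\hot I),
$$
the limit being over the nilpotent ideals of $R$.

\begin{lemma}\label{DU}
Let $T$ be a complement of $B_0$ in $B$. Then $x\mapsto1+x$ is an isomorphism
$\widehat T\to D_U$, so $D_U$ is a formal Lie group with tangent space $B/B_0$.
If $U$ is affine, then $H^0(U_R,\cd_R)=D_U(R)$ and $H^1(U_R,\cd_R)=0$.
\end{lemma}

\begin{proof}
We have $B\hot I=(T\otimes I)\oplus(B_0\hot I)$. Suppose that
$b\equiv(1+x)(1+y)$ modulo $B\hot I^n$, with $x$ and $y$ in these two summands.
Adding the two components of the error to $x$ and $y$, we get a congruence
modulo $B\hot I^{n+1}$. This proves surjectivity. If $1+x'=(1+x)(1+y)$ with
$x'\in T\otimes I$, then $x'-x-y=xy$. So $y\in B_0\hot I^n$ implies
$y\in B_0\hot I^{n+1}$, and $y=0$. This proves injectivity.

The powers of $I$ filter the sheaf $(1+\ca\hbt I)/(1+\ca_0\hbt I)$ with
quotients $(\ca/\ca_0)\boxtimes I^n/I^{n+1}$. For affine $U$ these quotients
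are acyclic on $U_R$. Their sections $(B/B_0)\otimes I^n/I^{n+1}$ are the
quotients of the corresponding filtration of $(1+B\hot I)/(1+B_0\hot I)$. It
remains to pass to the limit over $I$.
\end{proof}

\begin{defin}
We put
$$
\Gamma(R)=\Coker\bigl(H^0(C_R,\Im_R)\to H^0(C_R,\cd_R)\bigr),\qquad
\Br(R)=H^1(C_R,\cd_R),
$$
and denote by $\bBr$ the fppf sheaf associated with $\Br$.
\end{defin}

On finite local algebras with residue field $k$, the functor $\Br$ is the
formal Brauer group of \cite[\S4.4]{KOZ2}, by proposition~\ref{units}.

\begin{prop}\label{groups}
\begin{enumerate}
\item $\Gamma$ is a formal group with tangent space $\h^1$. In particular,
$\Gamma=0$ if and only if $\h^1=0$.
\item There is an exact sequence of functors
\begin{equation}\label{tilde}
0\lto\Gamma\lto\Pic_{X_\infty}\lto\Pt\lto\Br\lto0 .
\end{equation}
\item $\bBr$ is a formal Lie group. As a map of functors to pointed sets,
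$\Pt\to\bBr$ has a section $\sigma$.
\item If $\h^1=0$ or $\operatorname{char}k=0$, then $\Br=\bBr$ and
$T\bBr=\h^2$. If $\operatorname{char}k=0$, then
$\Gamma\simeq\widehat{\h^1}$, and $\sigma$ can be chosen to be a homomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $C$ by two affine open sets $U_1$, $U_2$, and put $U_{12}=U_1\cap U_2$.
The map $D_C\to D_{U_1}\times D_{U_2}$ is injective on tangent spaces. By
lemma~\ref{inverse}, the \v Cech differential gives a homomorphism of formal
Lie groups
$$
\phi:\ G=(D_{U_1}\times D_{U_2})/D_C\lto G'=D_{U_{12}} .
$$
Modulo some nilpotent ideal $I$, a global section of $\Im_R$ is a global unit
of $\ca_{R/I,0}$. By~(\ref{sections}), this unit lifts to a global unit of
$\ca_{R,0}$. So the image of $H^0(C_R,\Im_R)$ in $H^0(C_R,\cd_R)$ is $D_C(R)$.
Lemma~\ref{DU} and the Mayer--Vietoris sequence now give
$$
\Gamma=\Ker\phi,\qquad \Br(R)=G'(R)/\phi G(R).
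$$
The kernel and cokernel of $T\phi$ are $\h^1$ and $\h^2$. This proves 1.

Write $G'=\widehat T$ as in lemma~\ref{DU}. Sending $x$ to the class of the
cocycle $1+x$ on $U_{12}$ lifts the map $G'\to\Br$ to a map $G'\to\Pt$. Hence
the last map in~(\ref{tilde}) is onto. The rest of~(\ref{tilde}) is the
cohomology sequence of $\ca_{R,0}^*\subset\Im_R$.

If $\h^1=0$, then $\phi$ is injective, and we apply lemma~\ref{inverse} to
$G\subset G'$. For any $\h^1$ in characteristic $p$, we apply it to the fppf
image of $\phi$, using proposition~\ref{image}. In both cases $\bBr$ is a
formal Lie group, and a section $\bBr\to G'$ followed by $G'\to\Pt$ gives
$\sigma$. In characteristic zero the exponential identifies $D_U$ with the
additive group $\widehat{B/B_0}$, and $\phi$ with a linear map. So
$\Gamma=\widehat{\h^1}$ and $\Br=\widehat{\h^2}$. A linear section
$\h^2\to\ca(U_{12})$ followed by the exponential gives a homomorphism $\sigma$.
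\end{proof}

We say that $\Gamma$ is \emph{finite} if it is a finite $k$-scheme. In
characteristic zero this means that $\h^1=0$. In characteristic $p$ it can be
checked over the perfect closure of $k$, where one has the following test. The
use of the $p$-typical Witt vectors $W$ follows~\cite{AM}.

\begin{prop}\label{witt}
Let $k$ be perfect of characteristic $p$. Then $\Gamma$ is finite if and only
if $\dim_k\h^1<\infty$ and the map $W(A)\to H^0(C,W\ca/W\ca_0)$ is onto.
\end{prop}

\begin{proof}
The first part of the proof of lemma~\ref{DU} works without completing the
tensor products. So $D_U$ is the quotient of the formal Lie group
$R\mapsto1+B\otimes\Nil(R)$ by the analogous group for $B_0$. The curves of the
first group are $1+xB[[x]]$, and the $p$-typical ones are $W(B)$. Since the
quotient maps have sections, $M(D_U)=W(B)/W(B_0)$ and
$M(G)=(M(D_{U_1})\times M(D_{U_2}))/M(D_C)$. The sheaf $W\ca_0$ is acyclic on
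affine open sets, by \cite[prop.~3]{KOZ1} and \cite[ch.~0, 13.3.1]{EGA3}. Hence
$M(\Gamma)=\Ker(M(G)\to M(G'))$ is the cokernel of the map in the statement. If
$\dim\h^1<\infty$, then $\Gamma_{\rm red}$ is a finite-dimensional formal Lie
group with the same curves as $\Gamma$. It is zero exactly when $\Gamma$ is
finite.
\end{proof}

\section{Representability of the Picard functor.}\label{repr}

\subsection{Structure of the Picard sheaf.}

By~(\ref{tilde}), $\Gamma$ is a subsheaf of $P$. It has no nonzero points over
fields, so it lies in $P^0$. We put
$$
\Delta=\{\co(Z)\mid Z\in\Lambda\}\cap P^0(k),\qquad
K=\Gamma\times\Delta\subset P^0,
$$
$$
\Pi=\Coker\bigl(P^0(k)\to\Pc(k)\bigr).
$$
Abstract groups are regarded as constant sheaves. The functor $K$ is a filtered
union of finite closed subschemes of $P^0$. So a point of $P^0(R)$ which lies
in $K$ after a faithfully flat extension of $R$ lies in $K(R)$. We denote by
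$\bPic^\tau$ the $\tau$-sheaf associated with $\Pc$.

\begin{theo}\label{structure}
Let $\xo$ be a split ribbon and $\tau$ the fppf topology. The groups $\Delta$
and $\Pi$ are finitely generated, and there is an exact sequence of
$\tau$-sheaves
$$
0\lto K\lto P^0\lto\bPic^\tau\lto\Pi\times\bBr\lto0 .
$$
As a sheaf of sets,
\begin{equation}\label{product}
\bPic^\tau\simeq\Pi\times(P^0/K)\times\bBr .
\end{equation}
If $\h^1=0$ or $\operatorname{char}k=0$, the same holds for the Zariski and
\'etale topologies. All this is true for $\Pt$, with $\Gamma$ in place of $K$
and $\zz^r$ in place of $\Pi$.
\end{theo}

\begin{proof}
Consider the cohomology sequence of $\ca_{R,0}^*\subset\ca_R^*$. For $\tau$ the
Zariski, \'etale or fppf topology, proposition~\ref{units},
lemma~\ref{constant} and~(\ref{tilde}) turn it into an exact sequence of
$\tau$-sheaves
\begin{equation}\label{long}
\Gamma\times\Lambda\lto P\lto\bPic^\tau\lto\Br{}^\tau\times\Phi\lto0 .
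\end{equation}
The last map is onto because $\Pt\to\Br$ and $\Pc(k)\to\Phi$ are onto; for the
latter note that $H^2(C,\ca_0^*)=0$. It follows that the kernel of
$P^0\to\bPic^\tau$ is $K$.

Let $E$ be the cokernel of $P^0\to\bPic^\tau$. By~(\ref{long}), it is an
extension of $\Br{}^\tau\times\Phi$ by $\zz^r/\deg\Lambda$. The cohomology
sequence for $R=k$ shows that $\Pi$ is an extension of $\Phi$ by the same
group. So $\Pi$ is finitely generated, and $0\to\Pi\to E\to\Br{}^\tau\to0$ is
exact.

In the cases listed in the theorem, $\Br{}^\tau=\bBr$. Choose representatives
$e_\nu\in\Pc(k)$ of the classes $\nu\in\Pi$, with $e_0=0$. Then
$(\nu,a,b)\mapsto e_\nu+a+\sigma(b)$ is the isomorphism~(\ref{product}). The
projection to $\Pi$ is a homomorphism, since this can be checked over fields,
where $\bBr$ vanishes. For $\Pt$ we use~(\ref{tilde}) instead of~(\ref{long}).
\end{proof}

\subsection{The criterion.}\label{criterion}

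Now the ribbon need not be split. We compute $K$ and $\Gamma$ over a finite
Galois extension of $k$ which splits it. Being kernels of maps of Picard
sheaves, they commute with further field extensions.

\begin{theo}\label{main}
Let $\xo$ be a ribbon over an arbitrary field $k$.
\begin{enumerate}
\item $\Pc$ is fpqc-representable if and only if it is fppf-representable, and
if and only if $K$ is finite.
\item $\Pc$ is \'etale-representable if and only if $\h^1=0$ and $\Delta$ is
finite.
\item If $\xo$ is split, then $\Pc$ is Zariski-representable if and only if
$\h^1=0$ and $\Delta=0$.
\end{enumerate}
In these cases the associated sheaf is a formal group scheme. For a split
ribbon it is given by~(\ref{product}), where $P^0/K$ is an integral group
scheme. The same statements hold for $\Pt$, with $K$ replaced by $\Gamma$,
$\Delta$ by $0$ and $\Pi$ by $\zz^r$. All the criteria remain valid if only
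Noetherian $k$-algebras are used.
\end{theo}

\begin{proof}
We treat $\Pc$; the proof for $\Pt$ is the same. In steps 1--4 the ribbon is
split. We prove sufficiency on all algebras. This implies it on Noetherian
algebras, since an fppf cover of a Noetherian algebra is Noetherian. The proof
of necessity uses only Noetherian algebras.

\emph{Step 1. Sufficiency.} Let $K$ be finite. The kernels of the maps
$K\to\bPic^0_{X_n}$ form a decreasing chain with zero intersection, so they
vanish for large $n$. The algebraic groups $Q_n=\bPic^0_{X_n}/K$ have affine
faithfully flat transition maps. Hence $Q=\varprojlim Q_n$ is an integral group
scheme, and $P^0=Q\times_{Q_n}\bPic^0_{X_n}$ is a $K$-torsor over $Q$. The map
$P^0\to Q$ is an fppf cover. It is an \'etale cover if $\Gamma=0$, and an
isomorphism if $K=0$. In each of the three cases theorem~\ref{structure} gives
$$
\bPic^\tau\simeq\coprod_\Pi Q\times\bBr ,
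$$
and this is a formal scheme. A map which is fppf-locally bijective is also
fpqc-locally bijective.

For steps 2 and 3, suppose that $\Pc$ is represented by a formal scheme $Y$ in
one of the four topologies. We get a map $q:P^0\to Y$ of functors on Noetherian
algebras. By~(\ref{long}), local injectivity and the descent property of $K$,
we have
\begin{equation}\label{fibres}
q(a)=q(b)\iff a-b\in K(R)\qquad\text{for }a,b\in P^0(R).
\end{equation}

\emph{Step 2. The group $\Gamma$ is finite.} Suppose not. We construct a
Noetherian local ring $R$, complete with respect to a proper ideal $J$, and a
compatible system $\gamma_n\in\Gamma(R/J^n)$ which is not contained in a finite
subscheme of $\Gamma$. If $\dim\h^1<\infty$, take $R=\co(\Gamma)$, its maximal
ideal, and the tautological system. Otherwise choose linearly independent
vectors $h_0,h_1,\ldots$ in $\h^1=T\Gamma$, and take
$$
R=k[\epsilon][[x]],\qquad J=(x),\qquad
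\gamma_n=\sum_{i<n}h_i\otimes\epsilon x^i .
$$
All $\gamma_n$ lie in one affine neighbourhood of the origin of $P^0$. So they
come from a point $a\in P^0(R)$. The morphisms $q(a)$ and $q(0)$ agree modulo
every $J^n$. As $R$ is local, they factor through the same affine open subset
of $Y$, and therefore they are equal. By~(\ref{fibres}), $a\in K(R)$. Thus $a$
factors through a finite subscheme of $K$, which is a contradiction.

\emph{Step 3. The group $\Delta$ is finite.} Let $L$ be the function field of
$P^0$, and $\xi\in P^0(L)$ the generic point. Let $L_0\subset L$ be the residue
field of $Y$ at the image of $q(\xi)$. Take an algebraically closed field
$\Omega\supset L$ of uncountable transcendence degree over $L$. A $k$-embedding
$\iota:L\to\Omega$ is the identity on $L_0$ if and only if
$q(\iota\xi)=q(\xi)$ in $Y(\Omega)$. By~(\ref{fibres}), this means that
$\iota\xi-\xi\in K(\Omega)=\Delta$. Conversely, each $\xi+\delta$ with
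$\delta\in\Delta$ is of the form $\iota\xi$ for a unique $\iota$, because
translations preserve the generic point. So the set of $L_0$-embeddings
$L\to\Omega$ is in bijection with $\Delta$, and is at most countable. This
forces $L/L_0$ to be algebraic. The set of embeddings is then a quotient of a
profinite group by a closed subgroup, so it is finite or uncountable. Hence
$\Delta$ is finite.

\emph{Step 4. The Zariski and \'etale topologies.} Let $\Pc$ be
$\tau$-representable for one of these two topologies. By steps 2 and 3, $K$ is
finite, so the scheme $Q$ of step 1 exists. Since a formal scheme is an fppf
sheaf, $\bPic^\tau=\bPic^{\rm fppf}$ on Noetherian algebras. Let $L_Q$ be the
function field of $Q$. The generic point of $Q\subset\bPic^{\rm fppf}$ then
comes from an element of $\Pc(L_1)$. Here $L_1=L_Q$ in the Zariski case, and
$L_1$ is a finite separable extension of $L_Q$ in the \'etale case. Since
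$\Br(L_1)=0$, the Zariski case of~(\ref{long}) shows that this element has the
form $e_\nu+a$ with $a\in P^0(L_1)$. By~(\ref{product}), $\nu=0$. So the
generic fibre of $P^0\to Q$ has an $L_1$-point. As $P^0$ is integral, this
fibre is $\Spec L$, and $L$ embeds in $L_1$ over $L_Q$. But $\Spec L$ is a
$K$-torsor over $L_Q$. Therefore $K=0$ in the Zariski case, and $K$ is \'etale
in the \'etale case.

\emph{Step 5. Descent.} Let $k'/k$ be a finite Galois extension which splits
the ribbon. Representability over $k$ implies representability over $k'$. This
gives necessity in 1 and 2. Conversely, let $\tau$ be the fppf or \'etale
topology, and let the condition in 1 or 2 hold. Then
$Y'=\coprod Q\times\bBr$ represents $\bPic^\tau$ on all $k'$-algebras, so it
carries a Galois descent datum. The scheme $Q$ is affine over the
quasi-projective scheme $Q_n$. Hence it is separated, and any finite subset of
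it lies in an affine open set. Consequently $Y'$ is covered by Galois-stable
affine open sets $\Spf B'$. The stable open ideals of $B'$ are cofinal, so the
ring of invariants $B$ is admissible and $B'=B\otimes k'$. The formal schemes
$\Spf B$ glue to a formal $k$-scheme. It represents $\bPic^\tau$, because both
are \'etale sheaves.
\end{proof}

\begin{corol}\label{charzero}
Let $k$ be algebraically closed of characteristic zero. For each of the four
topologies, $\Pt$ is representable if and only if $\h^1=0$. In this case its
sheaf is isomorphic to $P\times\bBr$ as a group. If $\h^1\ne0$, then $\Pc$ is
not representable in any of the four topologies.
\end{corol}

\begin{proof}
Combine theorem~\ref{main} with parts 2 and 4 of proposition~\ref{groups}.
\end{proof}

\begin{rem}
Let $C$ be irreducible and Cartier, with $(C\cdot C)=\deg\co(C)\ne0$. Then
$\cm=\zz$, $\Delta=0$ and $\Pi=\zz/(C\cdot C)$. Thus, when $\h^1=0$, formula
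(\ref{product}) is the formula of \cite[theorem~7]{KOZ2}. It requires neither
characteristic zero, nor smoothness of $C$, nor an ambient surface.
\end{rem}

\section{Ribbons with representable Picard functor.}\label{geometry}

In this section $k$ is algebraically closed.

\subsection{Three types of ribbons.}

Assume that a nonzero multiple of each $C_i$ is Cartier. This holds for every
connected reduced curve on a smooth surface, and for every irreducible ribbon
which satisfies condition $(**)$ of~\cite{KOZ2}.

The numbers $(Z\cdot C_j)=\deg\co(Z)|_{C_j}$ for $Z\in\Lambda$ define by
linearity a rational matrix $(C_i\cdot C_j)$. Its off-diagonal entries are
nonnegative, and they are positive when $C_i$ meets $C_j$. We apply the
Perron--Frobenius theorem to the sum of this matrix and a large scalar matrix.
Since $C$ is connected, the eigenvalue $\lambda$ with largest real part is real
and simple, and has a positive left eigenvector. We call the ribbon
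\emph{negative}, \emph{null} or \emph{positive} according to the sign of
$\lambda$. For irreducible $C$ this is the sign of $(C\cdot C)$.

We fix $Z=\sum z_iC_i\in\Lambda$ such that all $z_i>0$ and all $(Z\cdot C_j)$
have the sign of $\lambda$. In the null case we take for $Z$ a generator of the
group of Cartier divisors of degree zero on all $C_j$. The ringed spaces
$nZ=(C,\ca_0/\co(-nZ))$ are projective curves without embedded points. So
$X_\infty=\varinjlim nZ$ is a Noetherian formal scheme, and
$\ca=\varinjlim\co(nZ)$.

\begin{lemma}\label{leading}
Let $L\supset k$ be a field, $\cn\in P^0(L)$, and let $s$ be a nonzero global
section of $\cn\otimes\ca_L$. Put $c=\min_i v_i(s)/z_i$. If the ribbon is
positive, then $c\le0$. If it is null, then $s$ generates $\cn\otimes\ca_L$.
\end{lemma}

\begin{proof}
Choose $N>0$ with $Nc\in\zz$. Then $s^N$ is a section of $\cn^N(-NcZ)$. Its
restriction to a component $C_i$ where the minimum is attained is nonzero.
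Hence $c\,(Z\cdot C_i)\le0$, which proves the first assertion. In the null case
$\cn^N(-NcZ)$ has degree zero on every component. A section which is nonzero on
one component has no zeros there, so it is nonzero on the adjacent components.
Thus $s^N$ generates $\cn^N(-NcZ)$.
\end{proof}

\subsection{Classification.}

\begin{theo}\label{classification}
Let $k$ be algebraically closed, and let a nonzero multiple of each $C_i$ be
Cartier.
\begin{enumerate}
\item If the ribbon is negative, then $K=0$.
\item Let the ribbon be null. Then $K$ is finite if and only if $A\neq k$. This
holds if and only if $X_\infty$ is the completion along the closed fibre of a
flat projective curve $X$ over $k[[f]]$ with $H^0(X,\co_X)=k[[f]]$. In this
case the closed fibre is $mZ$ for some $m\geq1$, $\Delta\simeq\zz/m$, and
$\h^1$ is the torsion submodule of $H^1(X,\co_X)$.
\item Let the ribbon be positive. Then $\dim\h^1<\infty$ if and only if
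$X_\infty$ is the completion of a projective Cohen--Macaulay surface $X$ along
an ample effective Cartier divisor. In this case $\Gamma$ is the completion of
$\bPic_X$ at the origin, and $K$ is finite if and only if $\dim\bPic_X=0$.
\end{enumerate}
\end{theo}

Here the surface $X$ may be reducible. Part 2 is related to the comparison of
the Picard functor of a regular curve over a discrete valuation ring with the
N\'eron model, see \cite[theorem~3.1]{LLR} and~\cite{BT}. The graded ring used
in part 3 is of the kind by which a surface is recovered from its Krichever
data~\cite{Pa,Os}; here we have to prove that the surface exists.

\begin{proof}
\emph{1.} The matrix $(C_i\cdot C_j)$ is invertible, so $\Delta=0$. Suppose
that $\ca/\ca_0$ has a nonzero global section. Let $s_\alpha$ be local liftings
of it to $\ca$, and let $n_j\ge0$ be its pole order along $C_j$. Let the
maximum $c>0$ of the numbers $n_j/z_j$ be attained at $j=i$, and choose $N>0$
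with $Nc\in\zz$. The $s_\alpha^N$ are sections of $\co(NcZ)$, and
$$
v_i(s_\alpha^N)=-Nn_i,\qquad v_i(s_\alpha^N-s_\beta^N)\ge-(N-1)n_i .
$$
So they define a nonzero section of $\co(NcZ)|_{C_i}$, a bundle of negative
degree. This is impossible, and hence $\h^1=0$.

\smallskip
\emph{2.} The group $\Delta$ is generated by $\co(Z)$. If $A=k$, then no
$\co(nZ)$ with $n\ne0$ is trivial, and $\Delta$ is infinite. If $X$ exists,
then clearly $A\ne k$.

Assume that $A\ne k$. By lemma~\ref{leading}, every nonzero element of $A$ is a
unit, so its divisor is a multiple of $Z$. Some element has a nonzero divisor,
since a section of $\ca_0$ differs from a constant by a section of $\ca_1$. Let
$f\in A$ have divisor $mZ$ with $m>0$ minimal. Then $\Delta\simeq\zz/m$,
$H^0(C,\ca_0)=k[[f]]$ and $A=k((f))$. The formal scheme $X_\infty$ is proper
and flat over $\Spf k[[f]]$, and an ample line bundle on $C$ lifts to it.
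Grothendieck's existence theorem \cite[5.4.5]{EGA3} gives $X$. Since
$\ca=\ca_0[1/f]$, the space $\h^1=\Ker(H^1(C,\ca_0)\to H^1(C,\ca))$ is the
torsion of $H^1(X,\co_X)$. In particular, it is finite-dimensional.

Suppose that $\Gamma$ is not finite. Normalizing a one-dimensional integral
quotient of $\co(\Gamma)$, we get a nonzero curve $\Spf k[[x]]\to\Gamma$. It
defines a nonzero point $a\in P^0(k[[x]])$ with $a|_{x=0}=0$. By the existence
theorem, $a$ comes from a line bundle $\cn$ on $X\otimes_{k[[f]]}S$, where
$S=k[[x,f]]$. There is a map $d$ of finite free $S$-modules whose kernel
computes $H^0(\cn)$ after every base change \cite[\S5]{Mu}. By the theorem on
formal functions, for each Noetherian $k[[x]]$-algebra $R$ we have
\begin{equation}\label{kernel}
H^0(C_R,\cn\otimes\ca_R)=\Ker\bigl(d\otimes_SR((f))\bigr).
\end{equation}
For $R=k[x]/(x^n)$ the bundle $\cn\otimes\ca_R$ is trivial, because
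$a_R\in\Gamma(R)$. So the kernel~(\ref{kernel}) has dimension $n$ over
$k((f))$. If $d$ were injective, a fixed nonzero minor of $d$ would annihilate
all these kernels, and their dimensions would be bounded. Hence $d$ is not
injective, and~(\ref{kernel}) is nonzero for the field $L=k((x))$. By
lemma~\ref{leading}, $\cn\otimes\ca_L$ is trivial, that is,
$a_L\in K(L)=\Delta$. Since $P^0$ is separated, $a$ is constant. Thus $a=0$,
which is a contradiction.

\smallskip
\emph{3.} Assume that $\dim\h^1<\infty$. For $n\ge0$ let $T_n$ be the kernel of
$H^1(C,\co(nZ))\to H^1(C,\ca)$, so that $T_0=\h^1$. The cokernel of
$$
u_n:\ H^1(C,\co((n-1)Z))\lto H^1(C,\co(nZ))
$$
is $H^1(Z,\co(nZ)|_Z)$. It is finite-dimensional, and it is zero for large $n$
because $\co(Z)|_Z$ is ample. Hence all $T_n$ are finite-dimensional, and
$T_{n-1}\to T_n$ is onto for large $n$. These maps are therefore eventually
bijective. As $\Ker u_n\subset T_{n-1}$, the map $u_n$ is injective for large
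$n$.

Let $B=\bigoplus_{n\ge0}H^0(C,\co(nZ))$, and let $s\in B_1$ be the section $1$.
By lemma~\ref{leading}, $H^0(C,\co(nZ))=0$ for $n<0$. So for each $j>0$ the map
$$
B/s^jB\lto\bigoplus_{n\ge0}H^0(jZ,\co(nZ)|_{jZ})
$$
is injective. By what we have proved about $u_n$, it is bijective in large
degrees. The target is a finitely generated algebra, and it is finite over
$B/s^jB$. Hence $B/sB$ is finitely generated, and so is $B$. Moreover,
$\Proj B/s^jB=jZ$. Put $X=\Proj B$. For sufficiently divisible $e$, the section
$s^e$ defines an ample effective Cartier divisor $eZ$ on $X$. The completion
of $X$ along it is $X_\infty$, and its complement is $U=\Spec A$.

The scheme $X$ has dimension two. It is Cohen--Macaulay along $C$, since $eZ$
has no embedded points. Let $x\in U$ be a closed point. The composition
$$
A=\co(U)\lto\co(U\setminus x)\lto H^0(C,\ca)=A
$$
is the identity. An element of the kernel of the second map vanishes near $C$.
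By ampleness its support is finite, so it extends by zero to $U$, and hence it
is zero. Thus the first map is bijective, which means that $\co_{X,x}$ has
depth at least two. So $X$ is Cohen--Macaulay of pure dimension two.

Conversely, let $X$ be as in the statement. We may take the given ample divisor
for $Z$. Let $j:U\to X$ be its complement. By Serre duality,
$H^i(X,\co(-nZ))=0$ for $i\le1$ and large $n$. So completion along $C$ does not
change the global sections of the sheaves $\co(nZ)$, and $A=\co(U)$. Also
$j_*\co_U/\co_X=\ca/\ca_0$. For a finite local $k$-algebra $R$ with maximal
ideal $I$ we obtain an exact sequence
$$
0\lto1+\co_X\otimes I\lto1+j_*\co_U\otimes I\lto\cd_R\lto0 .
$$
The middle sheaf is acyclic, since $U$ is affine, and its global sections are
$1+A\otimes I$. Therefore $\Gamma(R)=H^1(X,1+\co_X\otimes I)$. This says that
$\Gamma$ is the completion of $\bPic_X$. In particular, $\h^1=H^1(X,\co_X)$ is
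finite-dimensional, and $\Gamma$ is finite if and only if $\dim\bPic_X=0$.

It remains to see that $\Delta$ is finite when $\dim\bPic_X=0$. Let
$Z'\in\Lambda$ have degree zero on all $C_i$. It is a difference of two Cartier
divisors with positive coefficients, so it defines a Cartier divisor on $X$
supported on $C$. On a resolution of any irreducible component of
$X_{\rm red}$, the inverse images satisfy $(Z'\cdot Z')=(Z'\cdot Z)=0$ and
$(Z\cdot Z)>0$. By the Hodge index theorem, $\co_X(Z')$ is numerically trivial.
So a power of it lies in $\bPic^0_X(k)=0$ \cite[\S6]{Kl}. Thus the finitely
generated group $\Delta$ is a torsion group.
\end{proof}

Together with theorem~\ref{main} this gives the following list.

\begin{corol}
Under the assumptions of theorem~\ref{classification}, the functor $\Pc$ is
representable exactly in the following cases.
\begin{enumerate}
\item The ribbon is negative: in all four topologies.
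\item The ribbon comes from the closed fibre $mZ$ of a curve $X$ over $k[[f]]$
as above: always in the flat topologies; in the \'etale topology if
$H^1(X,\co_X)$ is torsion free; in the Zariski topology if moreover $m=1$.
\item The ribbon comes from an ample divisor on a projective Cohen--Macaulay
surface $X$: in the flat topologies if $\dim\bPic_X=0$; in the \'etale topology
if $H^1(X,\co_X)=0$; in the Zariski topology if moreover $\Delta=0$. The last
condition is automatic when $C$ is irreducible.
\end{enumerate}
\end{corol}

\subsection{Examples.}

\begin{ex}
Let $C$ be a smooth hyperplane section of a smooth projective surface $X$. If
$X$ is an abelian surface, then neither $\Pc$ nor $\Pt$ is representable in any
of the four topologies. Now let $X$ be a non-classical Enriques surface in
characteristic $2$, so that $\bPic^0_X$ is $\mu_2$ or $\alpha_2$ \cite{BM}.
Then $K=\bPic^0_X$ and $\h^1\ne0$. Both functors are fppf-representable, and
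neither is \'etale-representable.
\end{ex}

\begin{ex}
For a tame multiple fibre of an elliptic surface, $\Pc$ is
\'etale-representable but not Zariski-representable. For a wild fibre, that is,
one with torsion in $H^1(X,\co_X)$, it is representable only in the flat
topologies. For the zero section of a non-torsion line bundle of degree zero on
a smooth curve, $\h^1=0$ and $\Delta=\zz$. Here $\Pt$ is Zariski-representable,
while $\Pc$ is not even fpqc-representable.
\end{ex}

\begin{ex}
In characteristic $p$ the isomorphism of groups in corollary~\ref{charzero} can
fail even if $\h^1=0$. Let $X$ be the Fermat quartic surface, let
$p\equiv3\pmod4$, and let $C$ be a smooth hyperplane section. The Lie algebras
of $\Pt$ and $\bBr$ are $H^1(C,\ca)$ and $\h^2=H^2(X,\co_X)$. Both are
quotients of the Lie algebra of the formal group
$R\mapsto1+\ca(U_{12})\otimes\Nil(R)$. So their $p$-operations are induced by
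$a\mapsto a^p$. On $H^2(X,\co_X)\ne0$ this operation is zero, because
$(x_0x_1x_2x_3)^{p-1}$ does not occur in $(\sum x_i^4)^{p-1}$.

On the other hand, the Frobenius map of the smooth affine surface
$X\setminus C$ splits. A splitting sends $\co_X$ to $\co_X(NC)$ for some $N$,
and hence $\co_X(-pnC)$ to $\co_X((N-n)C)$ for all $n$. So it extends by
continuity to $\ca$, and the $p$-operation on $H^1(C,\ca)$ is injective. Thus
$\bBr$ is not isomorphic to a subgroup of the sheaf associated with $\Pt$.
\end{ex}

\begin{ex}\label{degenerate}
The existence of $t$ is needed in theorem~\ref{main}. Let $C$ be smooth of
positive genus. Following \cite[\S3.2]{KOZ1}, let $\ca$ consist of the series
$\sum_{i\gg-\infty}a_it_i$, where $a_i\in\co_C$, $t_0=1$ and $t_it_j=0$ for
$i,j\ne0$. Then $\h^1=0$, and the Picard sheaf is
$R\mapsto P(R)\times(E\otimes R)$ with $E=\bigoplus_{i<0}H^1(C,\co_C)$. So
$P^0$ embeds in it. Suppose that it is a formal scheme. Let $\Spf B$ be an
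affine neighbourhood of the origin, with ideal of definition $J$. Take linearly
independent $e_1,e_2,\ldots\in E$. Each truncation of $\sum e_nx^n$ comes from
a point with values in the reduced ring $k[[x]]$, so it lies in the scheme
$\Spec B/J$. Hence the compatible system of truncations comes from a single
$k[[x]]$-point. This is absurd, since $\sum e_nx^n\notin E\otimes k[[x]]$.
\end{ex}

\end{document}
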